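\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{url,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Rates for HJ Equations on Junctions]{A Short Proof of Convergence Rates for \\ Hamilton-Jacobi Equations with Kirchhoff Junction Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained derivation of error estimates for the vanishing viscosity and monotone finite-difference approximations of Hamilton-Jacobi equations with a Kirchhoff junction condition. The Hamiltonians are coercive and need not be convex. We recover Morfe's exponent $\frac12$ for stationary equations, and we raise his exponent for the Cauchy problem from $\frac17$ to $\frac14$. All four estimates come from one elementary lemma. Neither a comparison principle nor an a priori estimate for the differential equations is used.
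\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the error estimates of Morfe \cite{Morfe} for Hamilton-Jacobi equations on a junction, with a better exponent in the time-dependent case.

Let $I_1,\dots,I_K$ be copies of $(-\infty,0)$, and let $\cI$ be the space obtained from $\overline{I_1},\dots,\overline{I_K}$ by identifying their endpoints. Fix $B\in\R$. For $\epsilon\ge0$, we consider viscosity solutions of the stationary equation
\begin{equation}\label{E:stat}
\left\{\begin{array}{rl}
u-\epsilon u_{x_ix_i}+H_i(x,u_{x_i})=0 & \text{in } I_i\\
\sum_{i=1}^K u_{x_i}=B & \text{on } \{0\}
\end{array}\right.
\end{equation}
and of the Cauchy problem
\begin{equation}\label{E:time}
\left\{\begin{array}{rl}
u_t-\epsilon u_{x_ix_i}+H_i(t,x,u_{x_i})=0 & \text{in } I_i\times(0,T]\\
\sum_{i=1}^K u_{x_i}=B & \text{on } \{0\}\times(0,T]\\
u=u_0 & \text{on } \cI\times\{0\}.
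\end{array}\right.
\end{equation}
The first two results concern the limit $\epsilon\to0^+$. The hypotheses are those of \cite{Morfe} and are listed in Subsection \ref{S:assumptions}. We write $\lambda(R)$ for a Lipschitz constant of the Hamiltonians on the set $\{|p|\le R\}$.

\begin{theorem}\label{T:stat_visc}
Assume \eqref{A:lip}, \eqref{A:coercive}, and \eqref{A:bound}. For $\epsilon\geq0$, let $u^\epsilon$ be a bounded solution of \eqref{E:stat}. There is a constant $C$, depending only on the Hamiltonians, such that
\[
\sup_{\cI}|u^\epsilon-u^0|\le C\epsilon^{\frac12}\quad\text{for all }\epsilon>0.
\]
If $\Lip(u^\epsilon)\le L_*$ for all $\epsilon>0$, then $C$ can be chosen to depend only on $L_*$, $\lambda(L_*)$, and the constant $M$ in \eqref{A:bound}.
\end{theorem}

\begin{theorem}\label{T:time_visc}
Assume \eqref{A:lip}--\eqref{A:data}. For $\epsilon\ge0$, let $u^\epsilon$ be a uniformly continuous solution of \eqref{E:time}. There are a constant $L$, depending only on $\Lip(u_0)$, $T$, and the Hamiltonians, and a constant $C$, depending only on $L$, $T$, and $\lambda(L+1)$, such that
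\[
\sup_{\cI\times[0,T]}|u^\epsilon-u^0|\le C\big(\epsilon^{\frac14}+\epsilon\big)\quad\text{for all }\epsilon>0.
\]
\end{theorem}

Thus the error is $O(\epsilon^{\frac14})$ on every bounded range of $\epsilon$. The corresponding bound in \cite[Theorem 2]{Morfe} is $O(\epsilon^{\frac17})$.

Next we turn to finite differences with mesh size $h$ and time step $\tau$. Let $J_i=\{0,-h,-2h,\dots\}\subseteq\overline{I_i}$ and $\cJ=\bigcup_iJ_i$, and let $1_i$ be the node $-h$ of $J_i$. For $x\in J_i\setminus\{0\}$, put
\[
D^+U(x)=\frac{U(x+h)-U(x)}{h},\qquad D^-U(x)=\frac{U(x)-U(x-h)}{h}.
\]
Given numerical Hamiltonians $F_1,\dots,F_K$, the schemes are
\begin{equation}\label{E:stat_fd}
\left\{\begin{array}{rl}
U+F_i(x,D^+U,D^-U)=0 & \text{in } J_i\setminus\{0\}\\
\sum_{i=1}^KD^+U(1_i)=B
\end{array}\right.
\end{equation}
and, for $t=0,\tau,2\tau,\dots$,
\begin{equation}\label{E:time_fd}
\left\{\begin{array}{rl}
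\frac{U(x,t+\tau)-U(x,t)}{\tau}+F_i(t,x,D^+U(x,t),D^-U(x,t))=0 & \text{if } x\in J_i\setminus\{0\}\\
\sum_{i=1}^KD^+U(1_i,t)=B\\
U(x,0)=u_0(x) & \text{if } x\in\cJ\setminus\{0\}.
\end{array}\right.
\end{equation}
In each case, the second line determines the value at the junction:
\begin{equation}\label{E:junction_value}
U(0)=\frac1K\sum_{i=1}^KU(1_i)+\frac{Bh}{K}.
\end{equation}
We extend $U$ off the grid by linear interpolation in each variable. The conditions on $F_i$ and the constants $A$, $L$, and $\Lambda$ are introduced in Subsection \ref{S:fd_prelim}.

\begin{theorem}\label{T:stat_fd}
Assume \eqref{A:lip}, \eqref{A:coercive}, \eqref{A:bound}, and \emph{(F1)--(F3)}. Let $U$ be the bounded solution of \eqref{E:stat_fd}. If $\epsilon\ge0$ and $v$ is a bounded solution of \eqref{E:stat}, then
\[
\sup_\cI|U-v|\le C\big((\epsilon+h)^{\frac12}+h\big),
\]
where $C$ depends only on $L$, $\Lambda$, and $\lambda(L+1)$.
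\end{theorem}

\begin{theorem}\label{T:time_fd}
Assume \eqref{A:lip}--\eqref{A:data} and \emph{(F1)--(F4)}. Let $U$ be the solution of \eqref{E:time_fd}. If $\epsilon\ge0$ and $v$ is a uniformly continuous solution of \eqref{E:time}, then
\[
\sup_{\cI\times[0,T]}|U-v|\le C\big(\delta^{\frac14}+\delta\big),\qquad\delta=\epsilon+h+\tau,
\]
where $C$ depends only on $A$, $L$, $\Lambda$, $T$, and $\lambda(L+1)$.
\end{theorem}

With $\epsilon=0$ and $\tau=O(h)$, these give the rates $h^{\frac12}$ and $h^{\frac14}$. The rates in \cite[Theorems 3 and 4]{Morfe} are $h^{\frac12}$ and $h^{\frac17}$; Remark \ref{R:morfe} compares the hypotheses. We do not know whether $\frac14$ is optimal.

\subsection{Ideas and difficulties}
We never compare $u^\epsilon$ with $u^0$ directly. Since Theorems \ref{T:stat_fd} and \ref{T:time_fd} allow any $\epsilon\ge0$, both functions are close to the same $U$, and Theorems \ref{T:stat_visc} and \ref{T:time_visc} follow. The only function whose regularity must be established is therefore $U$, and this is elementary.

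The grid also helps at the junction. As in \cite{LS1,Morfe}, we double variables on each edge and tilt the quadratic penalization by the slope at $0$ of the more regular function, which is $U$ here. The tilt keeps the variable of $U$ away from $0$, and hence at least one full cell away. This gap makes the flux of the test function for $v$ \emph{strictly} less than $B$. The definition of super-solution then supplies the equation on some edge.

The main difficulty in the Cauchy problem is that the tilt depends on time. We make it constant by taking a sup-convolution of $U$ and an inf-convolution of $v$ in time, centered at one common point $r$. The stationary argument, with penalization parameter $\eta$, then produces a point that is within $O(\eta)$ of maximal. If $\theta$ is the convolution parameter, the function being maximized is quadratic in $r$ with second derivative $-2/\theta$. Its $r$-derivative at such a point is therefore $O(\sqrt{\eta/\theta})$, and this derivative is precisely the mismatch between the two time derivatives. The total error is of order $\theta+\sqrt{\eta/\theta}+\delta/\eta$, which leads to $\delta^{\frac14}$. This one observation replaces the freezing of time, the modulus of continuity for sub-differentials, and the separate analyses near and far from the junction in \cite[Section 6]{Morfe}.

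\subsection{Assumptions}\label{S:assumptions}
For every $i$ and every $R>0$, we assume that
\begin{gather}
H_i\text{ is $\lambda(R)$-Lipschitz in }[0,T]\times\overline{I_i}\times[-R,R],\label{A:lip}\\
H_i(t,x,p)\to\infty\text{ as }|p|\to\infty,\text{ uniformly in }(t,x),\label{A:coercive}\\
M:=\max_j\sup_{t,x}|H_j(t,x,0)|<\infty.\label{A:bound}
\end{gather}
For the Cauchy problem, we also assume that there is a $D\ge0$ such that
\begin{equation}\label{A:time}
|H_i(t,x,p)-H_i(s,x,p)|\le D|t-s|\quad\text{for all }t,s,x,p,
\end{equation}
and that the initial datum, which may be unbounded, satisfies
\begin{equation}\label{A:data}
\Lip(u_0)<\infty.
\end{equation}
In the stationary problem nothing depends on $t$, and we set $D=0$ and $u_0=0$ in formulas that cover both problems.

\subsection{Related Work}
Error estimates of order $\frac12$ in Euclidean space are due to Crandall and Lions \cite{CL}. On junctions, Imbert and Monneau \cite{IM} developed the theory of flux-limited solutions for quasi-convex Hamiltonians. In that setting, Guerand and Koumaiha \cite{GK} proved the rate $\frac25$ for monotone schemes, and $\frac12$ in the strictly limited case, using a test function built from the Hamiltonians. Well-posedness for Kirchhoff conditions without convexity is due to Lions and Souganidis \cite{LS1,LS2}; see also \cite{BC}. Morfe \cite{Morfe} made their argument quantitative, and his are the only rates we know of in this generality.

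Several of our ingredients come from these and related works. The tilted test function in Lemma \ref{L:main}, and the transfer of an estimate from one edge to another through the point $0$, are taken from the stationary proofs in \cite{Morfe}, where the tilt is credited to \cite{LS1}. Convolution in time followed by reduction to a stationary problem is the strategy of \cite{LS2}. Forcadel, Imbert, and Monneau \cite{FIM} carry out that reduction, after two blow-ups, by taking a supremum and an infimum in time, and they need Lipschitz continuity on one side only. Section \ref{S:cauchy} can be read as a quantitative counterpart of their argument with no blow-up. Comparing solutions through a common discretization is familiar from nonlinear semigroup theory \cite{CLig}. What we add is the use of the mesh gap, the choice of the center $r$, and the resulting reduction of all four theorems to Lemma \ref{L:main}.

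\subsection{Outline}
Section \ref{S:fd} describes the schemes and proves that their solutions are Lipschitz. Section \ref{S:stat} contains the main lemma and the proofs of Theorems \ref{T:stat_visc} and \ref{T:stat_fd}. Section \ref{S:cauchy} proves Theorems \ref{T:time_visc} and \ref{T:time_fd}.

\subsection{Notation and Conventions}
The junction carries its path metric, and $\Lip$ denotes the Lipschitz constant. A function is in $C^2(\cI)$ if it is continuous on $\cI$ and $C^2$ on each $\overline{I_i}$; derivatives at $0$ are one-sided. Functions of $t\in[0,T]$ among the data, namely $H_i$ and $F_i$, are extended to $t\in\R$ by their values at the nearest endpoint. All constants may depend on $K$ and $B$, and $C$ may change from line to line. Theorem and section numbers in \cite{Morfe} refer to the arXiv version.

\subsection{Preliminaries on Viscosity Solutions}
We use the definitions of \cite{LS2,Morfe}. A continuous function $v$ is a super-solution of \eqref{E:stat} if, whenever $\varphi\in C^2(\cI)$ and $v-\varphi$ has a local minimum at $y$, one of the following holds:
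\begin{itemize}
\item[(a)] $y=0$ and $\sum_i\varphi_{x_i}(0)\ge B$;
\item[(b)] $v(y)-\epsilon\varphi_{x_ix_i}(y)+H_i(y,\varphi_{x_i}(y))\ge0$ for some $i$ with $y\in\overline{I_i}$.
\end{itemize}
For \eqref{E:time}, we require $v(\cdot,0)\ge u_0$ and test at local minima $(y,s)\in\cI\times(0,T]$. The test functions are then $C^2$ in space and $C^1$ in time, and $\varphi_t(y,s)$ replaces $v(y)$ in (b). Sub-solutions are defined with local maxima and the opposite inequalities. A solution is both a sub- and a super-solution.

Solutions exist (see \cite{LS2,Morfe}), but no proof below relies on this. The estimates apply to every solution in the stated class.

\section{Finite-Difference Schemes: Existence and Lipschitz Estimates}\label{S:fd}

\subsection{Preliminaries}\label{S:fd_prelim}
Let $\ell=2\Lip(u_0)+|B|$. We make the following assumptions on the functions $F_i(t,x,p_1,p_2)$.
\begin{itemize}
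\item[(F1)] $F_i$ is non-increasing in $p_1$, non-decreasing in $p_2$, $\Lambda$-Lipschitz in each of $p_1$ and $p_2$, and $D$-Lipschitz in $t$.
\item[(F2)] There is a constant $A$ such that $|F_i|\le A-DT$ whenever $|p_1|,|p_2|\le\ell$.
\end{itemize}
By \eqref{A:coercive}, we can fix $R>\ell$ such that $H_i>A$ whenever $|p|\ge R$. Set
\[
L=KR+|B|.
\]
The remaining assumptions are consistency and, for \eqref{E:time_fd}, a CFL condition.
\begin{itemize}
\item[(F3)] $F_i(t,x,p,p)=H_i(t,x,p)$ whenever $|p|\le L+1$.
\item[(F4)] The map $w\mapsto w-\tau F_i\big(t,x,\frac{a-w}{h},\frac{w-b}{h}\big)$ is non-decreasing for all $t,x,a,b$.
\end{itemize}
By (F1), condition (F4) holds if $2\Lambda\tau\le h$.

Let $S_t$ denote one step of \eqref{E:time_fd}. That is,
\[
S_tW(x)=W(x)-\tau F_i(t,x,D^+W(x),D^-W(x))\quad\text{if }x\in J_i\setminus\{0\},
\]
and $S_tW(0)$ is given by \eqref{E:junction_value}. By (F1) and (F4), $S_t$ preserves order. It also commutes with the addition of constants, so it does not increase distances in the supremum norm.

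We need to know that such schemes exist for all admissible Hamiltonians.

\begin{remark}[Godunov's scheme]\label{R:godunov}
Let $A=DT+\max_i\sup\{|H_i(t,x,p)|\mid|p|\le\ell\}$, and choose $R$ and $L$ as above, with $R\ge A$. Let $\pi$ be the projection of $\R$ onto $[-L-1,L+1]$. Following \cite{Godunov}, define
\[
F_i(t,x,p_1,p_2)=\begin{cases}
\min_{p_2\le p\le p_1}H_i(t,x,\pi(p))&\text{if }p_2\le p_1,\\
\max_{p_1\le p\le p_2}H_i(t,x,\pi(p))&\text{if }p_1\le p_2.
\end{cases}
\]
Then (F1)--(F3) hold with $\Lambda=\lambda(L+1)$, and (F4) holds with $\tau=h/(2\Lambda)$. None of $A$, $L$, $\Lambda$ depends on $h$, and $A\le L$.
\end{remark}

The result of this section is the following.

\begin{prop}\label{P:lip}
\emph{(i)} Under the hypotheses of Theorem \ref{T:stat_fd}, the scheme \eqref{E:stat_fd} has a unique bounded solution $U$. It is $L$-Lipschitz, and $|U|\le A$ on $\cJ\setminus\{0\}$.

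\emph{(ii)} Under the hypotheses of Theorem \ref{T:time_fd}, the solution $U$ of \eqref{E:time_fd} is $L$-Lipschitz in $x$ and $A$-Lipschitz in $t$. Moreover, $U(\cdot,0)$ is $\ell$-Lipschitz and $|U(\cdot,0)-u_0|\le 2\ell h$.
\end{prop}

\subsection{Proof of Proposition \ref{P:lip}}
Both spatial bounds come from the next lemma.

\begin{lemma}\label{L:slopes}
Let $W:\cJ\to\R$ satisfy \eqref{E:junction_value}, and suppose that $W(x)-\ell|x|$ is bounded above. If, for some fixed $t$, we have $F_i(t,x,D^+W(x),D^-W(x))\le A$ for all $i$ and all $x\in J_i\setminus\{0\}$, then $W$ is $L$-Lipschitz.
\end{lemma}

\begin{proof}
Let $p\in\{-R,L\}$. We cannot have $D^+W(x)\le p\le D^-W(x)$, since (F1) and (F3) would give $F_i(t,x,D^+W(x),D^-W(x))\ge H_i(t,x,p)>A$. Since $D^-W(x)=D^+W(x-h)$, it follows by induction that once a slope of $W$ is at most $p$, so are all slopes farther out on the same edge.

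For $p=-R$, this would make $W$ grow at least like $R|x|$, which is impossible because $R>\ell$. So all slopes exceed $-R$. The junction condition now gives $D^+W(1_i)\le B+(K-1)R\le L$ for each $i$. Taking $p=L$, we see that all slopes are at most $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:lip}]
(i) Consider bounded functions $W$ on $\cJ\setminus\{0\}$, extended to $0$ by \eqref{E:junction_value}. With $\rho=(1+2\Lambda/h)^{-1}$, the map
\[
\mathcal TW=(1-\rho)W-\rho F_i(\cdot,D^+W,D^-W)
\]
preserves order and satisfies $\mathcal T(W+c)=\mathcal TW+(1-\rho)c$ for constants $c$. It is therefore a contraction with ratio $1-\rho$, and its fixed point $U$ is the unique bounded solution. By (F2), $|\mathcal T0|\le\rho A$, so $|U|\le A$ on $\cJ\setminus\{0\}$. Lemma \ref{L:slopes} then applies to $U$.

(ii) The claims about $U(\cdot,0)$ follow from \eqref{E:junction_value}. Let $a(t)=\sup_\cJ|U(\cdot,t+\tau)-U(\cdot,t)|$. By (F2) and \eqref{E:junction_value}, $a(0)\le(A-DT)\tau$. Since $S_t$ does not increase distances, (F1) gives
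\[
a(t+\tau)\le a(t)+\tau D\big(\min\{t+\tau,T\}-\min\{t,T\}\big).
\]
Summing, we obtain $a(t)\le A\tau$ at all grid times. By the scheme, $|F_i|\le A$ along $U$. Also $U(\cdot,t)-U(\cdot,0)$ is bounded, so Lemma \ref{L:slopes} applies to $U(\cdot,t)$.
\end{proof}

\begin{remark}[Symmetry]\label{R:symmetry}
Coercivity is not used in the rest of the proofs of Theorems \ref{T:stat_fd} and \ref{T:time_fd}. The other hypotheses, and the conclusions of Proposition \ref{P:lip}, are preserved when $U$, $v$, $u_0$, and $B$ change sign and $H_i$, $F_i$ are replaced by $-H_i(t,x,-p)$, $-F_i(t,x,-p_1,-p_2)$. It therefore suffices to bound $U-v$ from above.
\end{remark}

\begin{remark}[The schemes of \cite{Morfe}]\label{R:morfe}
In \cite{Morfe}, the proofs take $B=0$ and
\[
F_i=G_i(p_1,p_2)-\nu(p_1-p_2)-f_i(t,x),
\]
where $G_i$ is $L_G$-Lipschitz and $2L_G\le\nu\le L_2$. Then (F1) holds with $\Lambda=L_G+L_2$, and (F2) holds with $A=M+2\Lambda\ell+DT$. Condition (F3) is the requirement made there that the range of consistency exceed the Lipschitz bound by $1$. The initial value at the junction is $u_0(0)$ in \cite{Morfe}. Since $S_t$ does not increase distances, this alters $U$ by at most $\ell h$.

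Coarse meshes cause no loss. In the stationary case with $B=0$, we have $|U|\le A$ for every $h$, so $|u^0|\le A$ by Theorem \ref{T:stat_fd}, and the bound $Ch^{\frac12}$ is trivial for $h\ge1$. In the time-dependent case, \cite{Morfe} assumes $2\nu\le h/\tau\le L_2$, so $\tau=O(h)$, and $h\le L_2T$ as soon as $(0,T]$ contains a grid time.

One caveat is needed. Theorem 4 of \cite{Morfe} is a result about monotone schemes, and its proof uses (F4). The condition $2\nu\le h/\tau$ implies (F4) when $G_i$ depends only on $p_1+p_2$, but not in general: (F4) fails for $G_i=|p_2|$, $\nu=2$, and $h=4\tau$. We have therefore made (F4) a hypothesis. It always holds if $2\nu+2L_G\le h/\tau$.
\end{remark}

\section{Time-Independent Problem: Error Estimates}\label{S:stat}

\subsection{Preliminaries}
The following lemma contains all of the analysis at the junction, for both problems. Neither of the functions in it is assumed to solve an equation.

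\begin{lemma}\label{L:main}
Assume \emph{(F1)} and \emph{(F3)}, and let $\eta\ge h$. Let $W:\cI\to\R$ be $L$-Lipschitz with $\sum_iD^+W(1_i)\le B$, and let $V:\cI\to\R$ be continuous with $\sup(W-V)<\infty$. Then there are a function $\varphi\in C^2(\cI)$ with
\[
\varphi_{x_ix_i}\equiv-\frac1\eta,\qquad\sum_{i=1}^K\varphi_{x_i}(0)<B,
\]
and a local minimum point $y$ of $V-\varphi$ such that the following hold, with $C$ depending only on $L$.
\begin{itemize}
\item[(i)] $W(y)-V(y)\ge\sup(W-V)-C\eta$.
\item[(ii)] For every $i$ with $y\in\overline{I_i}$, the slope $q=\varphi_{x_i}(y)$ satisfies $|q|\le L+1$, and there is a node $x\in J_i\setminus\{0\}$ with $|x-y|\le C\eta$ and
\[
H_i(t,x,q)\le F_i(t,x,D^+W(x),D^-W(x))+\frac{2\Lambda h}{\eta}\quad\text{for all }t.
\]
\end{itemize}
\end{lemma}

We first deduce the stationary theorems, and then prove the lemma.

\subsection{The proofs of Theorems \ref{T:stat_visc} and \ref{T:stat_fd}}

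\begin{proof}[Proof of Theorem \ref{T:stat_fd}]
Apply Lemma \ref{L:main} with $W=U$, $V=v$, and $\eta=\max\{(\epsilon+h)^{\frac12},h\}$. Since $\sum_i\varphi_{x_i}(0)<B$, alternative (a) in the definition of super-solution fails. Hence there is an $i$ with $y\in\overline{I_i}$ and
\[
v(y)+\frac\epsilon\eta+H_i(y,q)\ge0,\qquad q=\varphi_{x_i}(y).
\]
At the node $x$ given by (ii), the scheme yields $U(x)+H_i(x,q)\le2\Lambda h/\eta$. Subtracting, and using (i) and $|x-y|\le C\eta$, we find
\[
\sup(U-v)\le U(x)-v(y)+C\eta\le C\Big(\eta+\frac{\epsilon+h}{\eta}\Big)\le C\eta.
\]
Remark \ref{R:symmetry} gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:stat_visc}]
Apply Theorem \ref{T:stat_fd} to the scheme of Remark \ref{R:godunov}, once with $v=u^\epsilon$ and once with $v=u^{\epsilon'}$. Letting $h\to0^+$, we obtain
\begin{equation}\label{E:two_viscosities}
\sup|u^\epsilon-u^{\epsilon'}|\le C\big(\sqrt\epsilon+\sqrt{\epsilon'}\big)\quad\text{for }\epsilon,\epsilon'\ge0.
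\end{equation}
The case $\epsilon'=0$ is the first assertion.

For the second, let $\pi_*$ be the projection onto $[-L_*,L_*]$, and put $\hat H_i(x,p)=H_i(x,\pi_*(p))+\max\{|p|-L_*,0\}$. We claim that, for $\epsilon>0$, $u^\epsilon$ also solves \eqref{E:stat} with the Hamiltonians $\hat H_i$. Inside the edges, test functions have slopes in $[-L_*,L_*]$, so nothing changes. If $u^\epsilon-\varphi$ has a local minimum at $0$, the same is true with $\varphi+\kappa x+Nx^2$ in place of $\varphi$, for any $\kappa,N>0$. For large $N$, alternative (b) fails, so (a) holds. Sending $\kappa\to0^+$ gives (a) for $\varphi$ itself. Local maxima are treated in the same way, and the claim follows.

The bounds and the coercivity of $\hat H_i$ are controlled by $L_*$, $\lambda(L_*)$, and $M$. Thus \eqref{E:two_viscosities} holds for $\epsilon,\epsilon'>0$ with a constant that depends only on these. Now let $\epsilon'\to0^+$ and use the first assertion.
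\end{proof}

\subsection{Proof of Lemma \ref{L:main}}
Write $m=\sup(W-V)$. Choose $z_0$ with $W(z_0)-V(z_0)\ge m-\eta$, and a node $x_0$ on the same edge with $|x_0-z_0|\le h$. Fix $\alpha\in(0,\frac{h}{4\eta})$ with $\alpha|x_0|\le\eta$. On $J_i\times\overline{I_i}$, define
\[
\Phi_i(x,z)=W(x)-V(z)-\frac{(x-z)^2}{2\eta}-p_i(x-z)+\alpha x,\qquad p_i=D^+W(1_i)+\frac{3h}{4\eta}.
\]
Since $|p_i|\le L+1$ and $W$ is $L$-Lipschitz, Young's inequality gives
\begin{equation}\label{E:young}
\Phi_i(x,z)\le W(z)-V(z)+C\eta-\frac{(x-z)^2}{4\eta}+\alpha x.
\end{equation}
Recall that $x\le0$. By \eqref{E:young}, $\Phi_i$ attains its maximum $\mu_i$ at some point $(\xi_i,y_i)$. Evaluating at $(x_0,z_0)$ shows that $\max_i\mu_i\ge m-C\eta$.

\textbf{Step 1: The test function.} For every $z\le0$,
\[
\Phi_i(-h,z)-\Phi_i(0,z)=h\Big(\frac{h}{4\eta}-\alpha-\frac z\eta\Big)>0.
\]
Hence $\xi_i\le-h$. Define $\varphi\in C^2(\cI)$ by
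\[
\varphi(z)=\Big(p_i+\frac{\xi_i}{\eta}\Big)z-\frac{z^2}{2\eta}\quad\text{if }z\in\overline{I_i}.
\]
Then $\varphi_{x_i}(0)\le p_i-h/\eta<D^+W(1_i)$, so $\sum_i\varphi_{x_i}(0)<B$. On $\overline{I_i}$, the function $\Phi_i(\xi_i,\cdot)$ equals $\varphi-V$ plus a constant. Therefore $y_i$ minimizes $V-\varphi$ on $\overline{I_i}$.

\textbf{Step 2: The point $y$.} Let $\mu_k$ be the largest of the $\mu_i$. If $y_k\ne0$, take $y=y_k$. If $y_k=0$, then \eqref{E:young} gives, for every $i$,
\[
\mu_k\le W(0)-V(0)+C\eta=\Phi_i(0,0)+C\eta\le\mu_i+C\eta.
\]
In this case, take for $y$ any nonzero $y_j$, or $y=0$ if there is none.

In all cases, every $i$ with $y\in\overline{I_i}$ satisfies $y_i=y$ and $\mu_i\ge m-C\eta$. In particular, $y$ is a local minimum point of $V-\varphi$ in $\cI$. For such an $i$, put $x=\xi_i$. By \eqref{E:young},
\[
m-C\eta\le W(y)-V(y)-\frac{(x-y)^2}{4\eta}.
\]
This proves (i) and, since $W(y)-V(y)\le m$, also that $|x-y|\le C\eta$.

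\textbf{Step 3: The slopes at $x$.} We have $q=\varphi_{x_i}(y)=p_i+(x-y)/\eta$. Because $x\le-h$, both $x+h$ and $x-h$ lie in $J_i$. The inequalities $\Phi_i(x\pm h,y)\le\Phi_i(x,y)$ give
\[
D^+W(x)\le q+\frac h\eta,\qquad D^-W(x)\ge q-\frac h\eta.
\]
Thus $|q|\le L+1$. By (F1) and (F3),
\[
F_i(t,x,D^+W(x),D^-W(x))\ge F_i\Big(t,x,q+\frac h\eta,q-\frac h\eta\Big)\ge H_i(t,x,q)-\frac{2\Lambda h}{\eta}.
\]
This proves (ii). \qed

\section{The Cauchy Problem: Error Estimates}\label{S:cauchy}

\subsection{Preliminaries}
Let $U$ and $v$ be as in Theorem \ref{T:time_fd}. Put
\[
\eta=\max\{\delta^{\frac34},\delta\},\qquad\theta=\max\{\delta^{\frac14},\delta\}.
\]
These parameters satisfy
\begin{equation}\label{E:parameters}
\epsilon,h,\tau\le\delta\le\eta\le\theta,\qquad\frac\delta\eta\le\theta,\qquad\sqrt{\frac\eta\theta}\le\min\{1,\theta\}.
\end{equation}
By Remark \ref{R:symmetry}, we only have to show that $U-v\le C\theta$.

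Extend $U$ to negative times by $U(\cdot,t)=U(\cdot,0)-At$. The extension is still $L$-Lipschitz in $x$ and $A$-Lipschitz in $t$, and it satisfies the discrete junction condition at every $t\in\tau\Z$. By the scheme for $t>0$, and by (F2) for $t\le0$,
\begin{equation}\label{E:subscheme}
U(x,t)\le S_{t-\tau}[U(\cdot,t-\tau)](x)\quad\text{for all }x\in\cJ\setminus\{0\},\ t\in\tau\Z.
\end{equation}

\subsection{Sup- and Inf-convolutions}
Let $\sigma>0$ be a parameter to be chosen in Step 3 below. Until then, no constant depends on $\sigma$. For $z\in\cI$, $t\in\tau\Z$, $s\in[0,T]$, and $r\in\R$, define
\[
\Psi(z,t,s,r)=U(z,t)-v(z,s)-\sigma s-\frac{(t-r)^2+(s-r)^2}{2\theta},\qquad m=\sup\Psi.
\]
Since $v$ is uniformly continuous, $v-u_0$ is bounded. Hence $U(z,t)-v(z,s)-A|t|$ is bounded above. The last fraction in $\Psi$ is at least $(t-s)^2/(4\theta)$, so $m<\infty$.

Fix $r$ such that $\sup\Psi(\cdot,\cdot,\cdot,r)\ge m-\eta$, and set
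\begin{align*}
W(z)&=\max_{t\in\tau\Z}\Big\{U(z,t)-\frac{(t-r)^2}{2\theta}\Big\},\\
V(z)&=\min_{s\in[0,T]}\Big\{v(z,s)+\sigma s+\frac{(s-r)^2}{2\theta}\Big\}.
\end{align*}
Then $W$ is $L$-Lipschitz, $V$ is continuous, and $m-\eta\le\sup(W-V)\le m$. If $t_0$ attains the maximum in $W(0)$, then $D^+W(1_i)\le D^+U(1_i,t_0)$ for each $i$, so $\sum_iD^+W(1_i)\le B$. Lemma \ref{L:main} therefore applies to $W$ and $V$. Let $\varphi$ and $y$ be the function and the point that it provides.

\subsection{The proof of Theorem \ref{T:time_fd}}\hfill

\textbf{Step 1: The two inequalities.} Let $s$ attain the minimum in $V(y)$. The function
\[
(z,s')\mapsto v(z,s')-\varphi(z)+\sigma s'+\frac{(s'-r)^2}{2\theta}
\]
has a local minimum at $(y,s)$. Suppose that $s>0$. Since $\sum_i\varphi_{x_i}(0)<B$, the super-solution property gives an $i$ with $y\in\overline{I_i}$ and
\begin{equation}\label{E:super}
\sigma+\frac{s-r}{\theta}\le\frac\epsilon\eta+H_i(s,y,q),\qquad q=\varphi_{x_i}(y).
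\end{equation}
If $s=0$, let $i$ be any index with $y\in\overline{I_i}$, and define $q$ in the same way.

Let $x\in J_i\setminus\{0\}$ be the node from Lemma \ref{L:main}(ii), and let $t$ attain the maximum in $W(x)$. By the definition of $W$, we have $U(\cdot,t-\tau)\le W+(t-\tau-r)^2/(2\theta)$. Since $S_{t-\tau}$ preserves order, \eqref{E:subscheme} gives
\[
W(x)+\frac{(t-r)^2}{2\theta}=U(x,t)\le W(x)+\frac{(t-\tau-r)^2}{2\theta}-\tau F_i(t-\tau,x,D^+W(x),D^-W(x)).
\]
Dividing by $\tau$ and using Lemma \ref{L:main}(ii), we obtain
\begin{equation}\label{E:sub}
\frac{t-r}{\theta}+H_i(t-\tau,x,q)\le\frac{\tau}{2\theta}+\frac{2\Lambda h}{\eta}.
\end{equation}

\textbf{Step 2: The time derivatives nearly cancel.} The Lipschitz bounds in space and Lemma \ref{L:main} give
\begin{equation}\label{E:near_max}
\Psi(y,t,s,r)\ge W(y)-V(y)-2L|x-y|\ge m-C\eta.
\end{equation}
Moving the center from $r$ to the midpoint of $t$ and $s$, we find
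\[
m\ge\Psi\Big(y,t,s,\frac{t+s}{2}\Big)=\Psi(y,t,s,r)+\frac{(t+s-2r)^2}{4\theta}.
\]
Together with \eqref{E:parameters}, these two inequalities imply
\begin{equation}\label{E:key}
\Big|\frac{t-r}{\theta}+\frac{s-r}{\theta}\Big|\le C\sqrt{\frac\eta\theta}\le C\min\{1,\theta\}.
\end{equation}
Next, in the maximum that defines $W(x)$, compare $t$ with a grid time within $\tau$ of $r$. This gives $(t-r)^2\le2\theta A(|t-r|+\tau)+\tau^2$, and hence $|t-r|\le C\theta$. By \eqref{E:key}, $|s-r|\le C\theta$ as well. Thus
\begin{equation}\label{E:close}
|t-s|\le C\theta.
\end{equation}

\textbf{Step 3: The choice of $\sigma$.} Suppose that $s>0$. Add \eqref{E:super} and \eqref{E:sub}, and use \eqref{E:key}, \eqref{E:close}, \eqref{E:parameters}, and $|q|\le L+1$. The result is
\[
\sigma\le C\theta+\frac{\epsilon+2\Lambda h}{\eta}+\frac{\tau}{2\theta}+\lambda(L+1)\big(|t-s|+\tau+|x-y|\big)\le C_0\theta,
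\]
where $C_0$ does not depend on $\sigma$. We now take $\sigma=(C_0+1)\theta$, which forces $s=0$.

\textbf{Conclusion.} Since $s=0$, \eqref{E:close} gives $|t|\le C\theta$. By \eqref{E:near_max} and Proposition \ref{P:lip},
\[
m\le U(y,t)-u_0(y)+C\eta\le A|t|+2\ell h+C\eta\le C\theta.
\]
Finally, given $(z,s')\in\cI\times[0,T]$, choose $t'\in\tau\Z$ with $|t'-s'|\le\tau$. Then
\[
U(z,s')-v(z,s')\le A\tau+\Psi(z,t',s',s')+\sigma T+\frac{\tau^2}{2\theta}\le C\theta.
\]
This proves Theorem \ref{T:time_fd}. \qed

\subsection{The proof of Theorem \ref{T:time_visc}}
Use the scheme of Remark \ref{R:godunov}, for which $A\le L$, $\Lambda=\lambda(L+1)$, and $\tau=h/(2\Lambda)$. Apply Theorem \ref{T:time_fd} once with $v=u^\epsilon$ and once with $v=u^0$, add the two estimates, and let $h\to0^+$. \qed

\begin{remark}
Applying the same argument to two solutions with $\epsilon=0$ shows that they coincide. So uniqueness for the first-order problems, due to \cite{LS1,LS2}, is a consequence of the proof under the present hypotheses.
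\end{remark}

\end{document}
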